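\documentclass[12pt]{article}

\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\numberwithin{equation}{section}

\newcommand{\Alg}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ass}{\approx}
\newcommand{\pause}{\begin{center}$*$\quad $*$\quad $*$\end{center}}

\title{A short proof of Schocker's multiplication rule\\
  for the Solomon-Tits algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  \noindent
  The set compositions of a finite set form a monoid, whose algebra is
  the Solomon-Tits algebra of the symmetric group. Schocker found a basis
  of this algebra that consists of primitive idempotents, and expressed
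  the product of two basis elements in terms of iterated commutators.

  \noindent
  We prove his rule by evaluating the basis on a single vector in a
  module of words. The only computation is one cancellation in an
  alternating sum. No coproduct is used, and no property of the basis has
  to be known beforehand. Short derivations of the Cartan invariants, the
  descending Loewy series and the Ext-quiver follow, over any field.
\end{abstract}

\section{Introduction} \label{s1}

Let $F$ be a field, and let $\Pi_A$ be the set of all set compositions of
a non-empty finite set $A$ of positive integers. The product $\wedge$
introduced by Tits in his appendix to~\cite{solomon} turns $\Pi_A$ into a
monoid. Its algebra $F\Pi_A$ is the Solomon-Tits algebra, also known as
the face algebra of the braid arrangement. By a theorem of
Bidigare~\cite{bidigare} (see also~\cite{brown}), the invariants of the
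symmetric group in $F\Pi_A$ form a copy of Solomon's descent algebra, or
of its opposite, depending on conventions.

Schocker~\cite{schocker} determined the module structure of $F\Pi_A$ by
means of an explicit basis of idempotents $e_Q$, $Q\in\Pi_A$. His central
result \cite[Theorem~6.2]{schocker} says that $e_P\wedge e_Q$ is either
zero or a concatenation of iterated commutators. The purpose of this note
is to give a short and self-contained proof of this rule, and of its
consequences for the modules.

\pause

The original proof takes place in the twisted descent algebra of Patras
and Schocker~\cite{ps}. It uses a coproduct and its compatibility with two
products. A sign-reversing pairing shows that the one-block elements $e_A$
are primitive for the coproduct, and this determines how a set composition
acts on $e_Q$. The rule is then reached in four further steps, with a
second pairing and two inductions.

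Much of the theory has since been extended. Saliola~\cite{saliola}
constructed orthogonal idempotents for every central hyperplane
arrangement by a recursion. He identified the projective indecomposable
modules, and obtained the Cartan invariants from Zaslavsky's theorem and
the quiver from the chain complex of a zonotope. Margolis, Saliola and
Steinberg~\cite{mss} treat left regular bands in general, and
Steinberg~\cite{steinberg} gives quiver presentations of band algebras
over the integers. Closest to our subject is the work of Aguiar and
Mahajan on idempotent bases, Loewy series and Dynkin elements
(\cite[Section~14]{am-hopf} and \cite[Chapters~11, 13 and~14]{am-topics}).
To extract Schocker's rule from these theories, one needs two facts about
his elements. The first is a vanishing property, equivalent to the
primitivity of $e_A$, which allows one to transfer the computation to a
module of words. The second is a commutator formula in that module.

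\pause

Our observation is that the commutator formula alone suffices. Regard set
compositions as words whose letters are the blocks, and let $*$ be the
action of $F\Pi_A$ on words by unshuffling. The formula evaluates $e_P*Q$.
If $v$ is the sum of all words whose blocks have increasing minima, it
shows that
$$
e_P*v=P\qquad\text{for all }P\in\Pi_A.
$$
Thus the $e_P$ form a basis, and
$(e_P\wedge e_Q)*v=e_P*(e_Q*v)=e_P*Q$ lists the coordinates of
$e_P\wedge e_Q$ in this basis. That is the multiplication rule.
Primitivity, idempotency and orthogonality all come out as consequences.

The two ingredients are known. The module of words is the direct sum of
the Sch\"utzenberger modules used in \cite[Section~6]{saliola} and
\cite[Section~4]{mss}; homomorphisms like $f\mapsto f*v$ occur, one
summand at a time, in \cite[Section~3]{steinberg}. The commutator formula
(Lemma~\ref{bracket}) refines the classical expansion of the Dynkin
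operator in the descent algebra. It is implicit in~\cite{schocker}, and
versions of it appear in \cite{am-hopf,am-topics}. What we have not seen
elsewhere is the deduction of the whole rule from this formula by way of
the vector $v$.

The action $*$ is set up in Section~\ref{s2}, and the rule is proved in
Section~\ref{s3}. In Sections~\ref{s4} and~\ref{s5} we recover Schocker's
descriptions of the principal indecomposable modules, the Cartan
invariants, the Loewy series and the Ext-quiver. Only those two sections
use any representation theory, and only textbook facts. The applications
to the descent algebra in \cite[Section~9]{schocker} are not revisited.

\section{Set compositions and unshuffling} \label{s2}

We follow the notation of~\cite{schocker}. A \emph{set composition} of $A$
is a tuple $P=(P_1,\ldots,P_l)$ of disjoint non-empty sets with union $A$.
The $P_j$ are its \emph{blocks}, and $\ell(P)=l$ is its \emph{length}.
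Concatenation of set compositions of disjoint sets is denoted by $\vee$
and extended bilinearly. For $Q\in\Pi_A$ and $X\subseteq A$, the
restriction $Q|_X$ is obtained by intersecting each block of $Q$ with $X$
and discarding empty sets. The associative product on $\Pi_A$ is
$$
P\wedge Q=Q|_{P_1}\vee\cdots\vee Q|_{P_l},
$$
and its identity is $(A)$.

Write $Q\preceq P$ if every block of $Q$ lies inside a block of $P$, and
$Q\ass P$ if $P$ and $Q$ have the same blocks up to order. Each
$\ass$-class has exactly one member in the set $\Pi_A^<$ of all
$(T_1,\ldots,T_k)\in\Pi_A$ with $\min T_1<\cdots<\min T_k$. Thus
$(\Pi_A^<,\preceq)$ is the lattice of set partitions of $A$.

The \emph{unshuffling action} is the bilinear extension to $F\Pi_A$ of
$$
P*Q=\begin{cases}
  P\wedge Q & \text{if }Q\preceq P,\\
  0 & \text{otherwise.}
\end{cases}
$$
If $Q\preceq P$, then $P*Q$ is a rearrangement of $Q$: first come the
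blocks inside $P_1$, in their old order, then those inside $P_2$, and so
on. Moreover, $Q\preceq P\wedge R$ holds exactly when $Q\preceq P$ and
$Q\preceq R$. Hence $(P\wedge R)*Q$ and $P*(R*Q)$ both equal
$P\wedge R\wedge Q$ in that case, and both vanish otherwise. By linearity,
\begin{equation} \label{module}
  (f\wedge g)*h=f*(g*h)\qquad(f,g,h\in F\Pi_A).
\end{equation}

Unshuffling can be done block by block. If $P=(P_1,\ldots,P_l)\in\Pi_A$
and $f_j\in F\Pi_{P_j}$ for all $j$, then
\begin{equation} \label{blockwise}
  (f_1\vee\cdots\vee f_l)*Q=\begin{cases}
    (f_1*Q|_{P_1})\vee\cdots\vee(f_l*Q|_{P_l}) & \text{if }Q\preceq P,\\
    0 & \text{otherwise.}
  \end{cases}
\end{equation}
Indeed, we may take the $f_j$ to be set compositions. Both sides then
vanish unless $Q\preceq P$ and $Q|_{P_j}\preceq f_j$ for all $j$. In the
remaining case, both concatenate the restrictions of $Q$ to the successive
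blocks of $f_1,\ldots,f_l$.

\section{The multiplication rule} \label{s3}

Let $\Pi_A^*$ and $\Pi_A^\dagger$ consist of the set compositions of $A$
that have $\min A$ in their first and in their last block, respectively.
Schocker's elements are
$$
e_A=\sum_{P\in\Pi_A^*}(-1)^{\ell(P)-1}P
\qquad\text{and}\qquad
e_Q=e_{Q_1}\vee\cdots\vee e_{Q_k}
$$
for $Q=(Q_1,\ldots,Q_k)\in\Pi_A$. Extend $Q\mapsto e_Q$ to a linear map
$f\mapsto e_f$, so that $e_{f\vee g}=e_f\vee e_g$. Put
$f\circ g=f\vee g-g\vee f$, and define the iterated commutator $Q^\circ$
by $Q^\circ=Q$ if $k=1$ and
$$
Q^\circ=(Q_1)\circ(Q_2,\ldots,Q_k)^\circ
$$
if $k>1$. Finally, $Q\preceq^\dagger P$ means that $Q\preceq P$ and
$Q|_{P_j}\in\Pi_{P_j}^\dagger$ for every block $P_j$ of $P$.

Here is \cite[Theorem~6.2]{schocker}, together with the basis property.
(The restriction $Q|_{P_j}$ is called $Q_{I_j}$ there.)

\begin{theorem}[Schocker] \label{main}
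  The elements $e_Q$, $Q\in\Pi_A$, form a basis of $F\Pi_A$. For all
  $P=(P_1,\ldots,P_l)$ and $Q$ in $\Pi_A$,
  $$
  e_P\wedge e_Q=\begin{cases}
    e_{(Q|_{P_1})^\circ}\vee\cdots\vee e_{(Q|_{P_l})^\circ}
      & \text{if }Q\preceq^\dagger P,\\
    0 & \text{otherwise.}
  \end{cases}
  $$
\end{theorem}

The one computation we need is the following.

\begin{lemma} \label{bracket}
  Let $Q\in\Pi_A$. Then $e_A*Q=Q^\circ$ if $Q\in\Pi_A^\dagger$, and
  $e_A*Q=0$ otherwise.
\end{lemma}

\begin{proof}
  Only the terms $P$ of $e_A$ with $Q\preceq P$ contribute. If $Q=(A)$,
  the only such term is $(A)$, and the claim holds. Otherwise write
  $Q=(X)\vee Q'$ with $Q'\in\Pi_B$, where $B=A\setminus X$, and use
  induction on the length.

  Group the $P\in\Pi_A$ with $Q\preceq P$ according to their restriction
  $R=P|_B$. The group belonging to $R=(R_1,\ldots,R_m)\succeq Q'$ consists
  of $R\vee(X)$ and the $m$ pairs
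  $$
  P^{(j)}=(R_1,\ldots,X\cup R_j,\ldots,R_m),\qquad
  \hat P^{(j)}=(R_1,\ldots,X,R_j,\ldots,R_m).
  $$
  As $X$ is the first block of $Q$, we have $P^{(j)}*Q=\hat P^{(j)}*Q$.
  The two lengths differ by one, so a pair cancels from $e_A*Q$ whenever
  both of its members lie in $\Pi_A^*$.

  If $\min A\in X$, then $Q\notin\Pi_A^\dagger$. The members of the group
  that lie in $\Pi_A^*$ are $P^{(1)}$ and $\hat P^{(1)}$, so $e_A*Q=0$.

  If $\min A\in B$, the group meets $\Pi_A^*$ only for $R\in\Pi_B^*$, and
  then all its members except $\hat P^{(1)}$ lie in $\Pi_A^*$. The
  survivors are $P^{(1)}$ and $R\vee(X)$, which contribute
  $$
  (-1)^{m-1}\bigl((X)\vee(R*Q')-(R*Q')\vee(X)\bigr).
  $$
  Summing over $R$ gives $e_A*Q=(X)\circ(e_B*Q')$. Since in this case
  $Q\in\Pi_A^\dagger$ if and only if $Q'\in\Pi_B^\dagger$, the induction
  is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
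  By the lemma and~\eqref{blockwise},
  \begin{equation} \label{words}
    e_P*Q=\begin{cases}
      (Q|_{P_1})^\circ\vee\cdots\vee(Q|_{P_l})^\circ
        & \text{if }Q\preceq^\dagger P,\\
      0 & \text{otherwise.}
    \end{cases}
  \end{equation}
  Suppose that $T\in\Pi_A^<$ and $T\preceq P$. Then $\min P_j$ lies in the
  first block of $T|_{P_j}$, so it lies in the last block only if
  $T|_{P_j}=(P_j)$. Therefore, for all $T\in\Pi_A^<$,
  \begin{equation} \label{increasing}
    e_P*T=\begin{cases}
      P & \text{if }T\ass P,\\
      0 & \text{otherwise.}
    \end{cases}
  \end{equation}
  With $v=\sum_{T\in\Pi_A^<}T$, this gives $e_P*v=P$ for all $P$. The
  linear endomorphism $f\mapsto f*v$ of the finite-dimensional space
  $F\Pi_A$ is thus surjective, hence bijective, and its inverse is
  $g\mapsto e_g$. In particular, the $e_P$ form a basis.
  By~\eqref{module}, $(f\wedge e_Q)*v=f*(e_Q*v)=f*Q$, so
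  \begin{equation} \label{transfer}
    f\wedge e_Q=e_{f*Q}\qquad(f\in F\Pi_A).
  \end{equation}
  Now take $f=e_P$ and insert~\eqref{words}.
\end{proof}

\begin{remarks}
  \textbf{(1)} The proof is valid over any commutative ring, since a
  one-sided inverse of a square matrix over such a ring is two-sided.

  \textbf{(2)} For $\emptyset\neq X\subsetneq A$,
  equation~\eqref{transfer} gives $(X,A\setminus X)\wedge e_A=0$, that is,
  $$
  \sum_{P\in\Pi_A^*}(-1)^{\ell(P)-1}\,P|_X\vee P|_{A\setminus X}=0.
  $$
  This is the primitivity of $e_A$ for the coproduct
  \cite[Lemma~4.5]{schocker}, from which the original argument starts.
\end{remarks}

\section{Principal indecomposable modules and\\ Cartan invariants}
\label{s4}

From now on we write $\Alg$ for $F\Pi_A$ and $fg$ for $f\wedge g$. The
letters $S$, $T$ and $U$ always denote elements of $\Pi_A^<$, and modules
are left modules.

Since $(A)*v=v$, the identity of $\Alg$ is $e_v=\sum_Te_T$.
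By~\eqref{increasing} and~\eqref{transfer}, $e_Pe_T=e_P$ if $P\ass T$, and
$e_Pe_T=0$ otherwise. Hence the $e_T$ are orthogonal idempotents with
sum~$1$, and the left ideal $\Lambda_T=\Alg e_T$ has the basis
$\{\,e_Q\mid Q\ass T\,\}$. We obtain the decomposition
$$
\Alg=\bigoplus_{S,T}\Alg_{S,T},\qquad
\Alg_{S,T}=e_S\Alg e_T=e_S\Lambda_T .
$$

For $S=(S_1,\ldots,S_l)$, let $\BB_{S,T}$ be the set of all $Q\ass T$ of
the form $Q=Q(1)\vee\cdots\vee Q(l)$ with $Q(j)\in\Pi_{S_j}^\dagger$. The
next statement is \cite[Theorem~6.4]{schocker}.

\begin{theorem} \label{peirce}
  The elements
  $$
  e_Se_Q=e_{Q(1)^\circ}\vee\cdots\vee e_{Q(l)^\circ}
  \qquad(Q\in\BB_{S,T})
  $$
  form a basis of $\Alg_{S,T}$. This space is zero unless $T\preceq S$,
  and then
  $$
  \dim\Alg_{S,T}=(m_1-1)!\cdots(m_l-1)!,
  $$
  where $m_j$ is the number of blocks of $T$ inside $S_j$.
\end{theorem}

\begin{proof}
  The products $e_Se_Q$ with $Q\ass T$ span $\Alg_{S,T}$. By
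  Theorem~\ref{main}, each non-zero one is among the listed elements.

  The recursion for the iterated commutator shows that $Q(j)$ has
  coefficient~$1$ in $Q(j)^\circ$, and that no other term ends in the last
  block of $Q(j)$. So $Q$ is the only element of $\BB_{S,T}$ that occurs
  in $Q(1)^\circ\vee\cdots\vee Q(l)^\circ$. As $g\mapsto e_g$ is
  injective, the listed elements are independent.

  Finally, $\BB_{S,T}$ is empty unless $T\preceq S$. If $T\preceq S$,
  choosing $Q(j)$ means ordering $m_j$ blocks with a prescribed one last.
\end{proof}

Let $\Alg_d$ be the sum of the $\Alg_{S,T}$ with $\ell(T)-\ell(S)=d$.
Orthogonality of the $e_T$ gives $\Alg_c\Alg_d\subseteq\Alg_{c+d}$. By the
theorem, $\Alg_d=0$ unless $0\le d<|A|$, and $\Alg_0=\bigoplus_TFe_T$.
Thus $\bigoplus_{d\ge1}\Alg_d$ is a nilpotent ideal whose quotient is a
product of copies of $F$, one for each $T$. Consequently,
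\begin{equation} \label{radical}
  \rad\Alg=\bigoplus_{d\ge1}\Alg_d .
\end{equation}

\begin{corollary} \label{cartan}
  The $\Lambda_T$ are the principal indecomposable $\Alg$-modules. The
  quotients $M_T=\Lambda_T/\rad\Lambda_T$ are one-dimensional and
  represent each irreducible module exactly once. The multiplicity
  $C_{S,T}$ of $M_S$ as a composition factor of $\Lambda_T$ is
  $(m_1-1)!\cdots(m_l-1)!$ if $T\preceq S$, and zero otherwise. Every
  $e_Q$ is a primitive idempotent.
\end{corollary}

\begin{proof}
  The first two claims follow from~\eqref{radical} and
  $\Alg_0=\bigoplus_TFe_T$. The idempotent $e_S$ acts as $1$ on $M_S$ and
  as $0$ on the other irreducible modules, so
  $C_{S,T}=\dim e_S\Lambda_T$. If $Q\ass T$, then Theorem~\ref{main} gives
  $e_Qe_Q=e_Q$, $e_Qe_T=e_Q$ and $e_Te_Q=e_T$. So $e_Q$ is an idempotent
  that generates the indecomposable module $\Lambda_T$.
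\end{proof}

\section{Descending Loewy series and Ext-quiver} \label{s5}

For a module $M$, put $\rad^kM=(\rad\Alg)^kM$. The quotient
$\rad^kM/\rad^{k+1}M$ is the \emph{$k$th Loewy layer} of $M$. To determine
the layers of $\Lambda_T$, we show that $\Alg$ is generated by its
components of degree $0$ and $1$.

\begin{lemma} \label{generate}
  $\Alg_d=\Alg_{d-1}\Alg_1$ for all $d\ge1$.
\end{lemma}

\begin{proof}
  It suffices to factor a basis element $e_Se_Q$, where $Q\in\BB_{S,T}$
  and $\ell(T)-\ell(S)=d$. Some $Q(j)$ has at least two blocks. Let $X,Y$
  be its last two, so that $\min S_j\in Y$. Form $R$ from $Q$ by uniting
  $X$ and $Y$, and form $Q'$ by interchanging them. Theorem~\ref{main}
  gives $e_Re_Q=e_Q-e_{Q'}$ and $e_Se_{Q'}=0$. Choose $U\ass R$. Then
  $e_R=e_Re_U$, and
  $$
  e_Se_Q=e_Se_Re_Q=(e_Se_R)(e_Ue_Q)\in\Alg_{S,U}\,\Alg_{U,T}
  \subseteq\Alg_{d-1}\Alg_1 .\qedhere
  $$
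\end{proof}

We can now read off the Loewy series described in
\cite[Section~7]{schocker}.

\begin{theorem} \label{loewy}
  For all $k\ge0$,
  $$
  \rad^k\Alg=\bigoplus_{d\ge k}\Alg_d
  \qquad\text{and}\qquad
  \rad^k\Lambda_T=
  \bigoplus_{\substack{S\succeq T\\ \ell(T)-\ell(S)\ge k}}e_S\Lambda_T .
  $$
  If $T\preceq S$, then all $C_{S,T}$ composition factors of $\Lambda_T$
  isomorphic to $M_S$ lie in the Loewy layer with index
  $\ell(T)-\ell(S)$. The nilindex of $\rad\Alg$ is $|A|$.
\end{theorem}

\begin{proof}
  By~\eqref{radical} and the grading, $\rad^k\Alg$ is contained in
  $\bigoplus_{d\ge k}\Alg_d$. Lemma~\ref{generate} gives
  $\Alg_d=(\Alg_1)^d$ for $d\ge1$, hence equality. Right multiplication by
  $e_T$ yields the second formula, and left multiplication by $e_S$ then
  locates $M_S$. Finally, with $n=|A|$, the component $\Alg_{n-1}$ has
  dimension $(n-1)!$ by Theorem~\ref{peirce}, while all higher components
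  vanish.
\end{proof}

The number of arrows from $T$ to $S$ in the \emph{Ext-quiver} of $\Alg$ is
$\dim\Ext^1_\Alg(M_T,M_S)$, which is the multiplicity of $M_S$ in
$\rad\Lambda_T/\rad^2\Lambda_T$ (see \cite[Section~4.1]{benson}). We
arrive at \cite[Theorem~8.1]{schocker}, where the arrows are drawn in the
opposite direction.

\begin{corollary}
  The Ext-quiver of $F\Pi_A$ is the Hasse diagram of the lattice of set
  partitions of $A$. There is one arrow from $T$ to $S$ if $S$ arises from
  $T$ by uniting two blocks, up to the order of the blocks, and there are
  no other arrows.
\end{corollary}

\begin{proof}
  By Theorem~\ref{loewy}, $M_S$ occurs in the first Loewy layer of
  $\Lambda_T$ exactly when $T\preceq S$ and $\ell(T)-\ell(S)=1$. Then one
  $m_j$ equals $2$ and the others equal $1$, so $C_{S,T}=1$.
\end{proof}

\end{document}
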